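\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\hot}{\mathbin{\overline{\otimes}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\hc}{\mathsf{hc}}
\newcommand{\cdR}{\mathsf{cdR}}
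\newcommand{\hdR}{\mathsf{hdR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Overconvergent algebras and rigid cohomology]{Overconvergent
polynomial algebras, cyclic homology and rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the residue field of a complete discrete valuation ring of
characteristic~$0$. Corti\~nas, Cuntz, Meyer and Tamme attach a
functorial de~Rham complex and a functorial periodic cyclic complex to a
finitely generated commutative $k$-algebra, and show that these compute
its rigid cohomology. We give a short proof of their theorem. It uses no
tube algebras, no flatness theorems for weak completions, and no homotopy
invariance of cyclic homology.
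\end{abstract}

\maketitle

\section{Introduction}

To apply de~Rham theory to a variety in positive characteristic, one has
to pass to characteristic~$0$, and this involves choices. Monsky and
Washnitzer~\cite{MW} choose a lift of a smooth affine variety.
Berthelot's rigid cohomology~\cite{Ber97}, which allows singularities,
starts from an embedding into a smooth formal scheme. The cohomology
groups do not depend on these choices, but the complexes do.
Besser~\cite{Besser} showed that functorial complexes exist.

Explicit ones were found by Corti\~nas, Cuntz, Meyer and
Tamme~\cite{CCMT}. Suppose that $k$ and $K$ are the residue field and the
fraction field of a complete discrete valuation ring~$V$, with
$\Q\subseteq K$. They present a finitely generated commutative
$k$-algebra~$A$ as a quotient of the polynomial ring $V[A]$ on the
set~$A$, and form a projective system of bornological completions of
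$K[A]$. The homotopy limits of the de~Rham complexes and of the periodic
cyclic complexes of this system are denoted by $\cdR^\rig(A)$ and
$\cc^\rig(A)$. Their main result \cite[Theorem~6.5]{CCMT} says that the
first computes $H^*_\rig(A,K)$ and that the second computes the sums of
its even and of its odd groups, naturally in~$A$. The purpose of this
article is to prove both statements by a simpler argument; see
Theorem~\ref{thm:main}.

The proof in~\cite{CCMT} has three substantial parts. The completions for
a finite presentation are identified with dagger algebras by way of
linear growth bornologies, tube algebras and Monsky--Washnitzer
completions. Their Hochschild homology is obtained from flatness theorems
for weak completions and the Hochschild--Kostant--Rosenberg Theorem. The
passage to $V[A]$ then rests on the invariance of periodic cyclic
homology under dagger-continuous homotopies, which is proved with a
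K\"unneth theorem and a perturbation lemma. The same authors shortened
the first part in~\cite{CCMT2}; that article still goes through tube
algebras, and it treats only the de~Rham statement. Homotopy invariance
is taken up again in \cite[\S4.6]{CMM}, and a derived
Hochschild--Kostant--Rosenberg Theorem for bornological algebras is
proved in~\cite{KKM} by $\infty$-categorical methods.

After fixing terminology in Section~\ref{sec:born}, we deal with the
three parts in turn. In Section~\ref{sec:oc} we show, by two estimates on
monomials, that the bornology in question is a quotient of the usual
overconvergent bornology on a polynomial ring. Since this holds
\emph{before} completing, the completion and all its tensor powers can be
read off at once. In Section~\ref{sec:HH} we compute Hochschild homology
with one double complex. Partial derivatives show that the equations of
the diagonal form a regular sequence, and this takes the place of the
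flatness theorems. A comparison of ranks takes the place of the classical
Hochschild--Kostant--Rosenberg Theorem.

The third part is avoided by changing the order of the argument. In
Section~\ref{sec:natural} we pass to $V[A]$ while we are still dealing
with Hochschild complexes, which commute with the relevant directed
union, and we form periodic complexes only afterwards. This gives an
explicit, functorial quasi-isomorphism from $\cc^\rig(A)$ to the periodic
version of $\cdR^\rig(A)$. Independence of the presentation is then
needed only for differential forms, where it amounts to integration in
one variable. Section~\ref{sec:rigid} makes the identification with rigid
cohomology.

Several ingredients are borrowed. The complexes and the covering argument
of Section~\ref{sec:rigid} come from~\cite{CCMT}. So does the use of
closed ideals to write the completed Hochschild complex as an algebraic
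quotient of the completed bar complex. Koszul complexes were used to
compute the homology of function algebras by Taylor~\cite{Taylor} and
Connes~\cite{Connes}. Lemma~\ref{lem:regular} is classical, and is close
to Seidenberg's theorem on derivations and associated
primes~\cite{Seidenberg}. The integration in Lemma~\ref{lem:poincare} is
the overconvergent Poincar\'e Lemma familiar from~\cite{MW}.

We take definitions from~\cite{CCMT}, but no results. Besides textbook
algebra, we use only the foundational facts on dagger algebras and dagger
spaces stated as~(W) in Section~\ref{sec:oc} and as (D1)--(D4) in
Section~\ref{sec:rigid}. The original proof rests on the same
foundations.

\subsection{Notation}

We keep $V$, $K$ and $k$ as above. We fix a uniformizer~$\pi$ and an
absolute value on~$K$ defining the valuation, and put
$\epsilon=\abs{\pi}$. There is $\gamma\ge0$ with
\begin{equation}\label{eq:integers}
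  \abs{N}^{-1}\le N^\gamma\qquad\text{for all integers }N\ge1.
\end{equation}
Indeed, define $\gamma$ by $\abs p=p^{-\gamma}$ if $k$ has characteristic
$p>0$, and take $\gamma=0$ otherwise. Algebras are commutative and
unital. Tensor products of vector spaces, derivations and differential
forms are taken over~$K$. For a multi-index $a$, the sum of its entries
is written~$\abs a$.

\section{Bornological vector spaces}
\label{sec:born}

Our conventions are those of \cite[\S2.1]{CMM}, restricted to vector
spaces. They agree with those of~\cite{CCMT}.

\begin{definition}
A \emph{bornology} on a $K$-vector space is a family of subsets, called
\emph{bounded}, which contains the finite sets and is stable under taking
subsets, finite unions, scalar multiples and $V$-linear spans. A linear
map is \emph{bounded} if it preserves bounded sets. It is a
\emph{quotient map} if, moreover, each bounded set in the target lies in
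the image of a bounded set.

A bornological vector space is \emph{complete} if each bounded set lies
in a bounded, $\pi$-adically complete $V$-submodule~$T$. Such a~$T$ is
the unit ball of a Banach norm on~$KT$. A \emph{completion} of~$X$ is a
universal bounded linear map $X\to\ol X$ to a complete space.
\end{definition}

The bornology of $X\otimes Y$ is generated by the tensor products of
bounded sets, and $X\hot Y$ denotes its completion. A \emph{bornological
algebra} is a $K$-algebra with a bornology for which multiplication is
bounded.

Call a set $H$ of linear maps $Y\to Z$ bounded if $H(T)$ is bounded for
each bounded~$T$. If $Z$ is complete, then so is the space $\Hom(Y,Z)$ of
bounded maps: choose bounded, $\pi$-adically complete modules
$Z_T\supseteq H(T)$, and enlarge $H$ to the $\pi$-adically complete
module of all $h$ with $h(T)\subseteq Z_T$ for all~$T$. Bounded
multilinear maps into a complete space therefore extend uniquely to
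completions, one variable at a time. In particular,
\[
  \ol X\hot\ol Y=\ol{X\otimes Y},
\]
the completion of a bornological algebra is a bornological algebra, and
identities between bounded multilinear maps persist after completion. We
shall use these formal properties freely.

\section{Overconvergent algebras}
\label{sec:oc}

\subsection{Completions and Washnitzer algebras}

Let $z$ be a finite list of variables. For $\rho\ge1$, define a norm on
$K[z]$ by
\[
  \Bigl\lVert\sum\lambda_az^a\Bigr\rVert_\rho
  =\max_a\,\abs{\lambda_a}\rho^{\abs a},
\]
and let $W_\rho\subseteq K[[z]]$ be the Banach completion. The
\emph{Washnitzer algebra} is
$W=K\langle z\rangle^\dagger=\bigcup_{\rho>1}W_\rho$. In the
\emph{standard bornology} on $K[z]$ or on~$W$, a set is bounded if it is
norm bounded in some $W_\rho$ with $\rho>1$. We need the following fact
(\cite[1.4]{GK00}; see also~\cite{Fulton}).
\begin{enumerate}
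\item[(W)] The ring $W$ is Noetherian, and its ideals are closed for the
  Gauss norm $\norm{\cdot}_1$.
\end{enumerate}

\begin{definition}
A bornological algebra $R$ is \emph{overconvergent} if there is an
algebra homomorphism $\varphi\colon K[z]\to R$ that is a quotient map for
the standard bornology. We call $\varphi$ a \emph{presentation}.
\end{definition}

Note that a linear map $R\to R$ is bounded as soon as it lifts
along~$\varphi$ to a bounded map on $K[z]$.

\begin{lemma}\label{lem:oc}
Let $R$ be overconvergent, with presentation $\varphi$ and
$I=\ker\varphi$.
\begin{enumerate}
\item\label{oc1} We have $\ol R=W/IW$ with the quotient bornology. In
  particular, $\ol R$ is Noetherian.
\item\label{oc2} If an algebra homomorphism $R\to R'$ is a quotient map
  with kernel~$\mathfrak a$, then $\ol{R'}=\ol R/\mathfrak a\ol R$.
\item\label{oc3} The tensor powers of $R$ are overconvergent.
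\item\label{oc4} Each derivation of $R$ is bounded, and so extends to a
  derivation of~$\ol R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{oc1} By (W), the subspace $IW\cap W_\rho$ is closed in~$W_\rho$.
Thus $W/IW$ is the union of the Banach spaces $W_\rho/(IW\cap W_\rho)$,
and it is complete. Let $Z$ be complete. A bounded linear map $R\to Z$ is
the same as a bounded linear map $\psi\colon K[z]\to Z$ that kills~$I$.
For each $\rho>1$, the map $\psi$ sends the unit ball of
$\norm{\cdot}_\rho$ into a bounded, $\pi$-adically complete module, so it
has a unique bounded extension to~$W_\rho$. Hence it has a unique bounded
extension to~$W$. For $g\in I$, the bounded map $w\mapsto\psi(gw)$
vanishes on $K[z]$, and therefore on~$W$. So $\psi$ factors uniquely
through $W/IW$.

\ref{oc2} Apply~\ref{oc1} to the presentation $K[z]\to R\to R'$.

\ref{oc3} Tensor products of quotient maps are quotient maps. The tensor
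product bornology on $K[z]\otimes K[z']=K[z,z']$ is the standard one,
because the unit balls $O$, $O'$, $O''$ of $\norm{\cdot}_\rho$ in these
three rings satisfy
$\pi O''\subseteq O\otimes_VO'\subseteq O''$.

\ref{oc4} A derivation $\partial$ lifts to the bounded map
$\sum p_i\,\partial/\partial z_i$, where $p_i\in K[z]$ is any preimage of
$\partial\varphi(z_i)$.
\end{proof}

\subsection{The bornologies defined by an ideal}

Let $P$ be a polynomial ring over~$V$ in any set of variables, let
$J\subseteq P$ be an ideal containing~$\pi$, and let $m\ge1$ be an
integer.

\begin{definition}\label{def:born}
We write $P_{J,m}$ for $P\otimes_VK$ with the bornology generated by the
sets
\[
  T(M,s)=\{\lambda g_1\cdots g_q :
  q\ge0,\ g_i\in M,\ \lambda\in K,\ \abs\lambda s^q\le1\},
\]
where $M\subseteq J$ is finite and $s>\epsilon^{1/m}$.
\end{definition}

This spells out the requirement that finitely generated $V$-submodules
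of~$J$ have spectral radius at most $\epsilon^{1/m}$. So $\ol{P_{J,m}}$
is the completion attached in \cite[\S3.1]{CCMT} to $J$ and $\alpha=1/m$.

Both the union and the product of $T(M,s)$ and $T(M',s')$ lie in
$T(M\cup M',\min\{s,s'\})$. Each element of $P\otimes_VK$ is a scalar
multiple of an element of~$J$. Hence a set is bounded exactly when it
lies in a scalar multiple of the $V$-span of a single $T(M,s)$, and
$P_{J,m}$ is a bornological algebra. The identity map
$P_{J,m+1}\to P_{J,m}$ is bounded. So is the map $P_{J,m}\to P'_{J',m}$
induced by a homomorphism $P\to P'$ that sends $J$ into~$J'$.

\begin{proposition}\label{pro:presentation}
Let $P=V[x_1,\dots,x_n]$ and $\pi\in J=(f_1,\dots,f_l)$. Then
\[
  \varphi\colon K[x_1,\dots,x_n,y_1,\dots,y_l]\to P_{J,m},\qquad
  x_i\mapsto x_i,\quad y_j\mapsto f_j^m/\pi,
\]
is a presentation. Thus $P_{J,m}$ is overconvergent, and
\begin{equation}\label{eq:completion}
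  \ol{P_{J,m}}=K\langle x,y\rangle^\dagger\big/
  (y_1-f_1^m/\pi,\dots,y_l-f_l^m/\pi).
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\varphi$ is bounded. Given $\rho>1$, put
$s=(\epsilon\rho)^{1/m}$ and choose an integer $N\ge1$ with
$\rho^N\ge s/\epsilon$. Let $M\subseteq J$ consist of the~$f_j$ and of
the elements $\pi x^a$ with $\abs a\le N$. Consider a monomial with
$\norm{\lambda x^ay^b}_\rho\le1$, and let $r=\lceil\abs a/N\rceil$. Its
image is $\lambda\pi^{-r-\abs b}$ times $\pi^rx^af^{mb}$, and the latter
is a product of $r+m\abs b$ elements of~$M$. Now
\[
  \abs{\lambda\pi^{-r-\abs b}}\,s^{r+m\abs b}
  =\abs\lambda\,(s/\epsilon)^r\rho^{\abs b}
  \le\abs\lambda\,\rho^{N+\abs a+\abs b}\le\rho^N.
\]
So the images of all these monomials lie in one scalar multiple of
$T(M,s)$. The monomials span the unit ball, and hence $\varphi$ is
bounded.

It remains to lift each $T(M,s)$ to a bounded set. Choose $\delta$ such
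that each element of $M$ has the form $\sum h_jf_j$ with $h_j\in P$ of
degree at most~$\delta$. Choose $\rho>1$ with
$\epsilon^{1/m}\rho^{\delta+1}\le s$. A product of $q$ elements of~$M$ is
a $V$-linear combination of terms $x^af^c$ with $\abs a\le\delta q$ and
$\abs c=q$. Write $c=mb+e$ with $0\le e_j<m$, so that
$q/m-l\le\abs b\le q$. Then $x^af^c=\varphi(\pi^{\abs b}x^ay^bf^e)$, and
\[
  \norm{\pi^{\abs b}x^ay^bf^e}_\rho
  \le\epsilon^{q/m-l}\rho^{(\delta+1)q}\norm{f^e}_\rho\le Cs^q.
\]
Here $C=\epsilon^{-l}\max_e\norm{f^e}_\rho$ is a maximum over finitely
many~$e$ and does not depend on~$q$. Therefore $T(M,s)$ lies in the image
of the ball of radius~$C$ for $\norm{\cdot}_\rho$.

The kernel of $\varphi$ is generated by the elements $y_j-f_j^m/\pi$, so
Lemma~\ref{lem:oc}\ref{oc1} gives~\eqref{eq:completion}.
\end{proof}

\section{Homological algebra for completed polynomial algebras}
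\label{sec:HH}

For a complete bornological algebra~$D$, put $C_q(D)=D^{\hot(q+1)}$ for
$q\ge0$, and let
\begin{align*}
  b'(a_0\otimes\dots\otimes a_q)&=\sum_{i=0}^{q-1}(-1)^i
  a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_q,\\
  b(a_0\otimes\dots\otimes a_q)&=b'(a_0\otimes\dots\otimes a_q)
  +(-1)^qa_qa_0\otimes a_1\otimes\dots\otimes a_{q-1}.
\end{align*}
The homology of $(C_*(D),b)$ is the \emph{Hochschild homology}
$\HH_*(D)$. Let $B\colon C_q(D)\to C_{q+1}(D)$ be Connes' operator
\cite[\S2.1]{Loday}; it satisfies $B^2=bB+Bb=0$. The \emph{periodic
cyclic complex} $CC(D)$ is $\prod_qC_q(D)$, graded by the parity of~$q$,
with differential $b+B$.

For the rest of this section, $R=K[x_1,\dots,x_n]$ carries a bornology
that makes it overconvergent, and $D=\ol R$. The $R$-module $\Omega_R^q$
is free of rank $\binom nq$, and we give it the direct sum bornology. Its
completion is
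\[
  \Omega^q(D)=D\otimes_R\Omega^q_R .
\]
Partial derivatives are bounded by Lemma~\ref{lem:oc}\ref{oc4}. Hence the
de~Rham differential $d$ extends to $\Omega^*(D)$, and the formula
\[
  \mu(a_0\otimes\dots\otimes a_q)=\frac1{q!}\,a_0\,da_1\wedge\dots\wedge da_q
\]
defines a bounded map $\mu\colon C_q(D)\to\Omega^q(D)$. The identities
\begin{equation}\label{eq:mu}
  \mu b=0,\qquad\mu B=d\mu
\end{equation}
hold for any commutative $K$-algebra \cite[\S\S1.3, 2.3]{Loday}. They
pass from $R$ to its completion.

\begin{lemma}\label{lem:regular}
Let $E$ be a Noetherian $\Q$-algebra with elements $t_1,\dots,t_n$ and
derivations $\partial_1,\dots,\partial_n$ such that
$\partial_it_j=\delta_{ij}$. Then multiplication by $t_i$ is injective on
$E/(t_1,\dots,t_{i-1})$. Hence the Koszul complex of $t_1,\dots,t_n$ is a
resolution of $E/(t_1,\dots,t_n)$.
\end{lemma}

\begin{proof}
Since $\partial_i$ descends to $E/(t_1,\dots,t_{i-1})$, it is enough to
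treat one element $t$ and a derivation with $\partial t=1$. Let $T$ be
the ideal of elements killed by a power of~$t$. If $t^ra=0$ with $r\ge1$,
then
\[
  rt^{r-1}a=-t^r\partial a .
\]
Multiplying by $t$, we see that $\partial T\subseteq T$. As $T$ is
finitely generated, there is a least $r\ge0$ with $t^rT=0$. If $r\ge1$,
the same formula gives $rt^{r-1}T=0$, which contradicts minimality. So
$T=0$. The last assertion is the usual exactness of the Koszul complex of
a regular sequence \cite[\S4.5]{Weibel}.
\end{proof}

\begin{theorem}\label{thm:HKR}
The map $\mu\colon(C_*(D),b)\to(\Omega^*(D),0)$ is a surjective
quasi-isomorphism.
\end{theorem}

\begin{proof}
We let $D$ act on its tensor powers through the first factor. All chain
maps and differentials below are then $D$-linear. For $q\ge0$, put
$E_q=D^{\hot(q+2)}$ and
\[
  t_i=x_i\otimes1\otimes\dots\otimes1-1\otimes\dots\otimes1\otimes x_i
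  \in E_q .
\]
The map $b'\colon E_{q+1}\to E_q$ commutes with multiplication by~$t_i$.
So $b'$ and the Koszul differential of $t_1,\dots,t_n$ make
\[
  \mathcal K_{p,q}=\Lambda^p(K^n)\otimes E_q,\qquad p,q\ge0,
\]
a double complex. We compute its total homology in two ways.

The augmented complex $\dots\to E_1\to E_0\to D\to0$ with
differential~$b'$ is exact, since $c\mapsto1\otimes c$ contracts it. The
augmentation kills each~$t_i$. Thus the total homology of $\mathcal K$ in
degree~$p$ is $\Lambda^p(K^n)\otimes D$.

On the other hand, $E_q$ is the completion of the overconvergent algebra
$R^{\otimes(q+2)}$. By Lemma~\ref{lem:oc}, it is Noetherian and the
partial derivatives $\partial_i$ in the first tensor factor extend to it.
They satisfy $\partial_it_j=\delta_{ij}$. So $\mathcal K_{*,q}$ resolves
$E_q/(t_1,\dots,t_n)$ by Lemma~\ref{lem:regular}. The homomorphism
\[
  R^{\otimes(q+2)}\to R^{\otimes(q+1)},\qquad
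  a_0\otimes\dots\otimes a_{q+1}\mapsto
  a_{q+1}a_0\otimes a_1\otimes\dots\otimes a_q,
\]
has kernel $(t_1,\dots,t_n)$ and intertwines $b'$ with~$b$. It is a
quotient map because it has the bounded section $c\mapsto c\otimes1$.
Lemma~\ref{lem:oc}\ref{oc2} now gives $E_q/(t_1,\dots,t_n)=C_q(D)$. Thus
the total homology of $\mathcal K$ is also $\HH_*(D)$.

We conclude that $\HH_p(D)$ is a free $D$-module of rank $\binom np$, as
is $\Omega^p(D)$. For $a\in D$, the chain
\[
  \sum_{\tau\in\mathfrak S_p}\sgn(\tau)\,
  a\otimes x_{i_{\tau(1)}}\otimes\dots\otimes x_{i_{\tau(p)}}
\]
is a $b$-cycle because $D$ is commutative, and $\mu$ sends it to
$a\,dx_{i_1}\wedge\dots\wedge dx_{i_p}$. Hence $\mu$ is surjective, and
so is the induced map $\HH_p(D)\to\Omega^p(D)$. A surjection between free
modules of the same finite rank over a commutative ring is bijective.
\end{proof}

\section{The functorial complexes of an algebra over the residue field}
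\label{sec:natural}

Let $A$ be a finitely generated $k$-algebra. For a generating subset
$S\subseteq A$, let $V[S]$ be the polynomial ring in variables $x_s$,
$s\in S$. Let $J_S$ be the kernel of the surjection $V[S]\to A$,
$x_s\mapsto s$; it contains~$\pi$. Put
\[
  R_m(S)=V[S]_{J_S,m},\qquad D_m(S)=\ol{R_m(S)} .
\]
If $S$ is finite, then Section~\ref{sec:HH} applies to $R_m(S)$ by
Proposition~\ref{pro:presentation}. We reach the functorial choice $S=A$
by adding one generator at a time.

\begin{lemma}\label{lem:poincare}
Let $S\subseteq S'$ be finite generating sets. The inclusion
$R_m(S)\to R_m(S')$ has a bounded left inverse, and
$\Omega^*(D_m(S))\to\Omega^*(D_m(S'))$ is a chain homotopy equivalence.
\end{lemma}

\begin{proof}
We may assume that $S'=S\cup\{s\}$ with $s\notin S$. Write $V[S]=V[x]$
and $J_S=(f_1,\dots,f_l)$. Choose $g\in V[x]$ with image $s$ in~$A$, and
put $t=x_s-g$. Then $V[S']=V[x,t]$ and $J_{S'}=(f_1,\dots,f_l,t)$.
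Evaluation at $t=0$ sends $J_{S'}$ into~$J_S$. It is therefore a bounded
left inverse $\mathrm{ev}$ for the inclusion~$\iota$.

Proposition~\ref{pro:presentation} gives a presentation
$K[x,t,y,u]\to R_m(S')$ with $y_j\mapsto f_j^m/\pi$ and
$u\mapsto t^m/\pi$. As the $f_j$ do not involve~$t$, the integration
operator $\int_0^t$ on $K[x,t]$ lifts to
\[
  x^ay^bt^iu^j\mapsto\frac{x^ay^bt^{i+1}u^j}{i+mj+1}.
\]
By~\eqref{eq:integers}, this lift is bounded from $\norm{\cdot}_\rho$ to
$\norm{\cdot}_{\rho'}$ whenever $1<\rho'<\rho$. So $\int_0^t$ is bounded
on $R_m(S')$. For polynomial forms $\omega$ and $\eta$ not
involving~$dt$, define $h(\omega+dt\wedge\eta)=\int_0^t\eta$ by
integrating the coefficients. Then $h$ is bounded and
$dh+hd=\id-\iota\circ\mathrm{ev}$. This identity extends to the
completions.
\end{proof}

\begin{lemma}\label{lem:union}
For each $q\ge1$, the space $D_m(A)^{\hot q}$ is the directed union of
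the spaces $D_m(S)^{\hot q}$, where $S$ runs through the finite
generating subsets of~$A$.
\end{lemma}

\begin{proof}
The transition maps have left inverses by Lemma~\ref{lem:poincare}, so
they are injective. Call a subset of the union bounded if it is a bounded
subset of some $D_m(S)^{\hot q}$. This makes the union complete. Each
finite subset of $J_A$ lies in some~$J_S$. So the bounded subsets of
$R_m(A)^{\otimes q}$ are exactly the bounded subsets of the various
$R_m(S)^{\otimes q}$. For complete~$Z$, it follows that
\[
  \Hom(R_m(A)^{\otimes q},Z)=\varprojlim_S\Hom(R_m(S)^{\otimes q},Z)
  =\Hom\Bigl(\bigcup_SD_m(S)^{\hot q},Z\Bigr).
\]
This is the universal property of the completion.
\end{proof}

Put $\Omega^*(D_m(A))=D_m(A)\otimes_{K[A]}\Omega^*_{K[A]}$. The lemma
gives
\begin{equation}\label{eq:colim}
  \begin{aligned}
  C_*(D_m(A))&=\varinjlim_SC_*(D_m(S)),\\
  \Omega^*(D_m(A))&=\varinjlim_S\Omega^*(D_m(S)).
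  \end{aligned}
\end{equation}
In particular, $d$ and $\mu$ extend to these spaces and
satisfy~\eqref{eq:mu}. They commute with the maps induced by
$D_{m+1}(A)\to D_m(A)$. A homomorphism $\alpha\colon A\to A'$ induces
bounded homomorphisms $D_m(A)\to D_m(A')$ by $x_s\mapsto x_{\alpha(s)}$,
and $d$ and $\mu$ commute with these as well. In both cases it suffices
to check this on polynomials in finitely many variables, where it is
clear.

The \emph{homotopy limit} of a tower of complexes
$\sigma\colon X_{m+1}\to X_m$ is the total complex of
\[
  1-\sigma\colon\prod_mX_m\to\prod_mX_m,
\]
with the source in column~$0$ and the target in column~$1$. Since
products are exact, it preserves levelwise quasi-isomorphisms. For a
cochain complex~$X$, let $X^\per$ be $\prod_qX^q$, graded by parity. This
operation commutes with cohomology and with homotopy limits.

\begin{definition}[{\cite[\S5]{CCMT}}]
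Let
\[
  \cdR^\rig(A)=\holim_m\,(\Omega^*(D_m(A)),d),\qquad
  \cc^\rig(A)=\holim_mCC(D_m(A)).
\]
We write $\hdR^\rig_j(A)$ and $\hc^\rig_j(A)$ for their (co)homology in
degree~$j$.
\end{definition}

\begin{theorem}\label{thm:natural}
Let $A$ be a finitely generated $k$-algebra.
\begin{enumerate}
\item\label{nat1} For each finite generating set $S$, the inclusion of
  $\holim_m\Omega^*(D_m(S))$ into $\cdR^\rig(A)$ is a quasi-isomorphism.
\item\label{nat2} The map $\mu$ induces a natural quasi-isomorphism
  $\cc^\rig(A)\to\cdR^\rig(A)^\per$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to prove both statements for each fixed~$m$, before taking
homotopy limits. Directed colimits are exact, so~\ref{nat1} follows from
Lemma~\ref{lem:poincare} and~\eqref{eq:colim}.

In the same way, Theorem~\ref{thm:HKR} and~\eqref{eq:colim} show that
$\mu\colon C_*(D_m(A))\to\Omega^*(D_m(A))$ is surjective and that its
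kernel $L_*$ is exact for~$b$. By~\eqref{eq:mu}, we get a short exact
sequence of $\Z/2$-graded complexes
\[
  0\to\prod_qL_q\to CC(D_m(A))\xrightarrow{\mu}\Omega^*(D_m(A))^\per\to0 .
\]
We must show that the first term is exact. Let $(z_q)$ be an even or odd
cycle in it, so that $bz_q=-Bz_{q-2}$. Put $w_q=0$ for $q\le0$, and solve
\[
  bw_{q+1}=z_q-Bw_{q-1}
\]
in $L_*$ for increasing $q$ of the given parity. This is possible
because, by the previous step,
\[
  b(z_q-Bw_{q-1})=-B(z_{q-2}-bw_{q-1})=-B^2w_{q-3}=0 .
\]
Then $(b+B)w=z$, which proves~\ref{nat2}.
\end{proof}

\section{Identification with rigid cohomology}
\label{sec:rigid}

Let $S$ be a finite generating set of~$A$. Write $V[S]=V[x_1,\dots,x_n]$,
$J_S=(f_1,\dots,f_l)$ and $Z=\Spec A$. Let
$X=\Sp K\langle x\rangle^\dagger$ be the closed unit polydisc, viewed as
a dagger space in the sense of Gro{\ss}e-Kl\"onne~\cite{GK00}. Its sheaf
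of $1$-forms is free on the~$dx_i$. Put
\[
  U_m=\{\xi\in X:\abs{g(\xi)}\le\epsilon^{1/m}\text{ for all }g\in J_S\},
  \qquad \tube Z=\bigcup_{m\ge1}U_m .
\]
Elements of $V[x]$ have absolute value at most $1$ on~$X$, so it is
enough to impose the inequalities for $g=f_1,\dots,f_l$. Thus $\tube Z$
is the set where all $\abs{f_j}<1$, which is the \emph{tube} of~$Z$. We
use the following standard facts.

\begin{enumerate}[label=\textup{(D\arabic*)}]
\item For $g_1,\dots,g_l\in K\langle x\rangle^\dagger$, the set where all
  $\abs{g_j}\le1$ is an affinoid subdomain of~$X$ with algebra of
  functions $K\langle x,y\rangle^\dagger/(y_1-g_1,\dots,y_l-g_l)$.
  Homomorphisms between quotients of Washnitzer algebras are continuous
  for the quotient Gauss norms \cite[2.1 and Proposition~1.6]{GK00}.
\item Coherent sheaves on affinoid dagger spaces have no higher
  cohomology \cite[Proposition~3.1]{GK00}.
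\item The tube $\tube Z$ is admissible open, and $(U_m)$ is an admissible
  covering of it \cite[\S1.1]{Ber96}. The reason is the maximum
  principle: a morphism from an affinoid to~$X$ with image in $\tube Z$
  has its image in some~$U_m$.
\item Rigid cohomology is the de~Rham cohomology of the dagger
  space~$\tube Z$,
  \[
    H^*_\rig(A,K)=\mathbb H^*(\tube Z,\Omega^*).
  \]
  A homomorphism $A\to A'$ acts by pullback along the map of tubes given
  by any lift $V[S]\to V[S']$. Lifts of $\id_A$ give the identifications
  between different choices of~$S$.
\end{enumerate}
The description in (D4) is the one that serves as the definition of rigid
cohomology in \cite[Definition~6.3]{CCMT}. It agrees with Berthelot's by
\cite[Proposition~3.6]{GK04}.

\begin{theorem}[Corti\~nas--Cuntz--Meyer--Tamme]\label{thm:main}
For finitely generated commutative $k$-algebras~$A$, there are
isomorphisms
\begin{align*}
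  \hdR^\rig_j(A)&\cong H^j_\rig(A,K)&&(j\ge0),\\
  \hc^\rig_j(A)&\cong\bigoplus_{i\ge0}H^{2i+j}_\rig(A,K)&&(j=0,1),
\end{align*}
which are natural in~$A$.
\end{theorem}

\begin{proof}
By~\eqref{eq:completion} and (D1) with $g_j=f_j^m/\pi$, we have
$\cO(U_m)=D_m(S)$. The differential of the function represented by
$F\in K\langle x,y\rangle^\dagger$ is
\[
  \sum_i\frac{\partial F}{\partial x_i}\,dx_i
  +\sum_j\frac{\partial F}{\partial y_j}\,dg_j .
\]
This is a bounded extension of the differential of $K[x]$, so it is the
one used in Section~\ref{sec:HH}. The image of $K[x]$ is dense in
$\cO(U_m)$. By (D1), a homomorphism from $\cO(U_m)$ to a dagger algebra
is therefore determined by its values on the~$x_i$. In particular,
restriction from $U_{m+1}$ to $U_m$ is the map $D_{m+1}(S)\to D_m(S)$.
Hence $\Gamma(U_m,\Omega^*)=\Omega^*(D_m(S))$ as towers of complexes.

Embed $\Omega^*$ quasi-isomorphically into a bounded below complex~$\cI$
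of injective sheaves of $K$-vector spaces on~$\tube Z$. Consider the maps
\begin{equation}\label{eq:zigzag}
  \cdR^\rig(A)\leftarrow\holim_m\Gamma(U_m,\Omega^*)
  \to\holim_m\Gamma(U_m,\cI)\leftarrow\Gamma(\tube Z,\cI).
\end{equation}
The first is a quasi-isomorphism by Theorem~\ref{thm:natural}\ref{nat1},
and the second by (D2). The restriction maps of an injective sheaf are
surjective, so $1-\sigma$ is surjective on $\prod_m\Gamma(U_m,\cI)$. Its
kernel is $\Gamma(\tube Z,\cI)$ by (D3). Thus the third map is a
quasi-isomorphism as well. With (D4), this gives
$\hdR_j^\rig(A)\cong H^j_\rig(A,K)$.

To check naturality, let $\alpha\colon A\to A'$ be a homomorphism, and
choose a finite generating set $S'\supseteq\alpha(S)$. The lift
$x_s\mapsto x_{\alpha(s)}$ sends $J_S$ into~$J_{S'}$. So it defines a
morphism $v\colon\tube{Z'}\to\tube Z$ with $v(U'_m)\subseteq U_m$. The
pullback $\cO(U_m)\to\cO(U'_m)$ agrees with $D_m(S)\to D_m(S')$ on the
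variables, and hence everywhere. Since $v_*\cI'$ is a bounded below
complex of injectives, the map $\Omega^*\to v_*\Omega^*\to v_*\cI'$
extends to a chain map $\cI\to v_*\cI'$. We obtain a morphism from the
diagram~\eqref{eq:zigzag} for $(A,S)$ to the one for $(A',S')$. It is
$\cdR^\rig(\alpha)$ at the left end, and it induces $H^*_\rig(\alpha)$ at
the right end. The case $\alpha=\id_A$ shows that our isomorphism does
not depend on~$S$. The general case then shows that it is natural.

Finally, Theorem~\ref{thm:natural}\ref{nat2} gives natural isomorphisms
\[
  \hc^\rig_j(A)\cong\prod_{i\ge0}\hdR^\rig_{2i+j}(A)
  \cong\prod_{i\ge0}H^{2i+j}_\rig(A,K).
\]
The second complex in~\eqref{eq:zigzag} vanishes in degrees above $n+1$.
So only finitely many factors are non-zero, and the product is a direct
sum.
\end{proof}

\end{document}
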